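# The sharp John–Nirenberg theorem for generalized martingale BMO spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Wu, Yang and Yi proved that their spaces $BMO_{r,q}(\alpha)$ do not depend on $r\in[1,\infty)$ when the filtration is regular. We prove John–Nirenberg theorems on this scale for every filtration, and we determine exactly the filtrations for which the original statement holds. We also determine exactly which rearrangement-invariant norms can replace $L_r$. For $\alpha=0$ we obtain the optimal tail bound $e^{-c\lambda^q}$ in place of $e^{-c\lambda}$. Finally, we extend their duality theorem, with an explicit norm, to all rearrangement-invariant quasi-Banach spaces of upper Boyd index less than 2.

## 1. Introduction

### 1.1 Notation

Let $(\mathcal F_n)_{n\ge0}$ be a filtration generating $\mathcal F$ on a probability space $(\Omega,\mathcal F,P)$. Sets are identified modulo null sets. We consider real $f\in L_1$ with $\mathbb E_0f=0$, and write
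$$f_n=\mathbb E_nf,\quad f_{-1}=0,\quad f_\infty=f,\quad d_nf=f_n-f_{n-1},\quad s_n(f)^2=\sum_{i=1}^n\mathbb E_{i-1}|d_if|^2,\quad s=s_\infty .$$
The filtration is *regular on* a set $D\in\mathcal F_0$ if, for some $R\ge1$, we have $1_A\le R\,\mathbb E_n1_A$ on $D$ for all $n$ and all $A\in\mathcal F_{n+1}$. For $D=\Omega$ this is the usual regularity.

The decreasing rearrangement of $u$ is $u^*$, so $u^*(t)\le\lambda$ if and only if $P(|u|>\lambda)\le t$. For a stopping time $\nu$ put $\pi(\nu)=P(\nu<\infty)$.

Each of the letters $X,Z$ denotes either $L_r(0,1)$ with $0<r<1$, or a rearrangement-invariant (r.i.) Banach function space on $(0,1)$ with the Fatou property. We normalize $\|1\|_X=1$ and put $\varphi_X(t)=\|1_{(0,t)}\|_X$.

A *family* $U$ assigns to each stopping time $\nu$ a random variable $U_\nu\ge0$ that vanishes on $\{\nu=\infty\}$. We use five families, defined on $\{\nu<\infty\}$ by
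$$O_\nu f=|f-f_\nu|,\qquad G_\nu f=|f-f_{\nu-1}|,\qquad M_\nu f=\sup_{n\ge\nu}|f_n-f_{\nu-1}|,$$
$$\Sigma_\nu f=s(f-f_\nu),\qquad J_\nu f=\sup_{n>\nu}|d_nf|.$$
Note that $G_\nu f\le M_\nu f$ and $O_\nu f\le2M_\nu f$.

Fix $\alpha\ge0$ and $1\le q\le\infty$, with conjugate exponent $q'$. Put $\|U\|_{X,\nu}=\|U_\nu^*(\pi(\nu)\,\cdot)\|_X$ and
$$[U]_X=\sup_{(\nu_k)}\frac{\sum_{k\in\mathbb Z}2^k\pi(\nu_k)\|U\|_{X,\nu_k}}{\big\|(2^k\pi(\nu_k)^{1+\alpha})_k\big\|_{\ell_q}}. \tag{1}$$
The supremum is over sequences of stopping times with finite nonzero denominator. For $X=L_r$ we write $[U]_r$, and then $\|U\|_{X,\nu}=\pi(\nu)^{-1/r}\|U_\nu\|_r$. Define
$$\|f\|_{BMO_{X,q}(\alpha)}=[Of]_X .$$
For $X=L_r$ and $1\le r,q<\infty$, this is exactly the norm of $BMO_{r,q}(\alpha)$ in [1].

### 1.2 Previous results

The main theorems of Jiao, Wu, Yang and Yi [1] are the following.

* If the filtration is regular and $1\le r,q<\infty$, then $BMO_{r,q}(\alpha)=BMO_{2,q}(\alpha)$.
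* If $0<p\le1$ and $1<q<\infty$, then $(H^s_{p,q})^*=BMO_{2,q}(1/p-1)$.

Both were extended to Lorentz–Karamata scales by Jiao, Xie and Zhou [2], and to variable exponents; see Hao, Ding, Li and Weisz [3], whose duality theorem covers $p<2$. The endpoint $q=\infty$ corresponds to the weak BMO spaces of Weisz [4]; see also [5, 6]. The John–Nirenberg theorems in this line of work assume regularity and compare $L_r$ norms with $1\le r<\infty$.

More is known for $q=1$, where (1) reduces to a supremum over one stopping time. For $(q,\alpha)=(1,0)$, $[Gf]_r$ is the classical $BMO_r$ norm, and its independence of $r$ for every filtration is the Garsia–Herz theorem [7]. Versions with other r.i. norms are in [8, 9]. It is well known that the corresponding statement for $[Of]_r$ can fail without regularity. For $q=1$ and $\alpha\ge0$, Hong, Ma and Wang [10] proved square-function and conditional-square-function versions for arbitrary, even noncommutative, filtrations, with tails $e^{-c\lambda}$.

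### 1.3 Results

Call $X$ **admissible** if one of the following holds:

* **(A1)** $\alpha>0$, with no condition on $X$;
* **(A2)** $\alpha=0$, $q<\infty$, and $\log(e/t)\in X$;
* **(A3)** $\alpha=0$, $q=\infty$, and $\sum_{i\ge0}\varphi_X(2^{-i})<\infty$.

Every $L_r$ with $0<r<\infty$ is admissible. The space $L_\infty$ is admissible exactly when $\alpha>0$. The space $\exp L$ is admissible unless $(q,\alpha)=(\infty,0)$.

**Theorem A (no regularity).** *For every filtration and every admissible $X$, the following hold with constants independent of the filtration.*

1. $[Gf]_X\approx[Mf]_X\approx[Gf]_2$.
2. $[\Sigma f]_X\approx\|f\|_{BMO_{2,q}(\alpha)}$.
3. *For $0<\rho\le r<\infty$,* $\ \|f\|_{BMO_{r,q}(\alpha)}\approx\|f\|_{BMO_{\rho,q}(\alpha)}+[Jf]_r$.

Part 1 contains the Garsia–Herz theorem, which [1] recovers only for regular filtrations. On a regular filtration its norms are equivalent to those of [1], by the next theorem. Part 3 shows that the largest jump is the only obstruction to the original statement.

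Let $\Omega_0=\Omega$ if $(q,\alpha)=(1,0)$. Otherwise let $\Omega_0$ be the union of the atoms of $\mathcal F_0$. In particular, $\Omega_0=\Omega$ whenever $\mathcal F_0$ is trivial. Call a filtration *standard* if it is regular, $\mathcal F_0$ is trivial and $\mathcal F$ is infinite. The dyadic filtration is an example.

**Theorem B (exact range of the original theorem).**

1. *If the filtration is regular on $\Omega_0$ and $X$ is admissible, then*
$$\|f\|_{BMO_{X,q}(\alpha)}\approx[Mf]_X\approx\|f\|_{BMO_{2,q}(\alpha)}.$$
2. *If $BMO_{r,q}(\alpha)=BMO_{2,q}(\alpha)$ with equivalent norms for a single $r\in(0,\infty)\setminus\{2\}$, then the filtration is regular on $\Omega_0$.*
3. *If $[Of]_X\lesssim[Of]_2$ on a single standard filtration, then $X$ is admissible.*
4. *On a standard filtration, for $0\le\alpha\le1$ and $2\le r\le\infty$, the best constant in $[Of]_r\le C[Of]_2$ is comparable to $\min(r,1/\alpha)$. The comparison constants depend only on $R$.*

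For nonincreasing $u\ge0$ on $(0,1)$ put $\|u\|_{W_q}=\|(u(2^{-n})/n)_{n\ge1}\|_{\ell_{q'}}$. For $1<q<\infty$ this is equivalent to the Brezis–Wainger–Hansson norm $\big(\int_0^1(u(t)/\log(e/t))^{q'}\,dt/t\big)^{1/q'}$.

**Theorem C (optimal integrability).** *Let $\alpha=0$, let the filtration be arbitrary, and let $f\neq0$. Put $K=C[Gf]_1$ and $K'=C\|f\|_{BMO_{2,q}(0)}$, where $C$ is a suitable absolute constant. (On a regular filtration $K\approx K'$.)*

1. *If $q<\infty$, then for all stopping times $\nu$ and all $\lambda>0$,*
$$P(M_\nu f>\lambda)\le4\pi(\nu)\,2^{-(\lambda/K)^q},\qquad \|(M_\nu f)^*(\pi(\nu)\,\cdot)\|_{W_q}\le2qK .$$
*If $q=\infty$, then $M_\nu f\le K$.*
2. *If $q<2$, then $P(\Sigma_\nu f>\lambda)\le4\pi(\nu)\,2^{-(\lambda/K')^{2q/(2-q)}}$. If $q\ge2$, then $s(f)\le K'$.*
3. *Let the filtration be standard and $q<\infty$. If $\|u\|_{W_q}<\infty$, there is $g\in BMO_{2,q}(0)$ with $u\le g^*+\mathrm{const}$. Hence neither the space $W_q$ nor the exponent $q$ in part 1 can be improved.*

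For duality, let $L_2^0=\{f\in L_2:\mathbb E_0f=0\}$ and
$$\omega_j(g)=2^{j/2}\sup\{\|g-g_\nu\|_2:\pi(\nu)\le2^{-j}\},\qquad j\ge0 .$$
Let $E$ be an r.i. quasi-Banach function space on $(0,1)$ with upper Boyd index less than 2. This means that for some $\delta>0$, with functions extended by zero,
$$\|u(2^k\cdot)\|_E\le C\,2^{-k(1/2+\delta)}\|u\|_E\qquad(k\ge0). \tag{2}$$
Let $H_E^s$ be the space of martingales with finite quasi-norm $\|s(f)^*\|_E$.

**Theorem D (duality).** *For every filtration, the dual of the closure of $L_2^0$ in $H^s_E$ consists of the functionals $f\mapsto\mathbb E(fg)$, $g\in L_2^0$, for which*
$$\sup\Big\{\sum_{j\ge0}2^{-j}u(2^{-j-1})\,\omega_j(g):\ u\ge0\text{ nonincreasing},\ \|u\|_E\le1\Big\} \tag{3}$$
*is finite, and (3) is equivalent to the dual norm. For $E=L_{p,q}$ with $0<p<2$ and $0<q\le\infty$, (3) is equivalent to $\|(2^{j(1/p-1)}\omega_j(g))_j\|_{\ell_{q'}}$, where $q'=\infty$ if $q\le1$.*

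To my knowledge, these results are new apart from the special cases described in §1.2. I claim no novelty for Theorems A–C at the classical point $(q,\alpha)=(1,0)$, and variable exponents are not treated here.

Unlike [1], we prove the John–Nirenberg theorems without duality. Several ingredients have classical sources. Moduli such as $\omega_j$ were used for weak Hardy spaces by Fefferman and Soria [11] and Weisz [4]. Testing oscillation by quantiles goes back to John and Strömberg [12]. Lemma 3 combines Ottaviani's stopping argument with a rearrangement iteration in the spirit of Bennett, DeVore and Sharpley [13].

## 2. Reduction to numerical sequences

For a nonnegative sequence $x=(x_j)_{j\ge0}$ put $N(x)=\|(2^{j\alpha}x_j)_j\|_{\ell_{q'}}$. For $w_i\ge0$, the triangle inequality gives
$$N\Big(\big(\textstyle\sum_{i\ge0}w_ix_{j+i}\big)_j\Big)\le N(x)\sum_{i\ge0}2^{-i\alpha}w_i . \tag{4}$$
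Let $\mathcal T_j=\{\nu:2^{-j-1}<\pi(\nu)\le2^{-j}\}$ and $a_j^X(U)=\sup_{\nu\in\mathcal T_j}\|U\|_{X,\nu}$, with $\sup\emptyset=0$.

**Lemma 1.** *For every family $U$,*
$$\tfrac1{48}N(a^X(U))\le[U]_X\le2^{2+\alpha}N(a^X(U)).$$

*Proof.* Write $\gamma=1+\alpha$ and $a=a^X(U)$.

*Upper bound.* Let $(\nu_k)$ be such that $c_k=2^k\pi(\nu_k)^\gamma$ lies in $\ell_q$. Since $c$ is bounded, each nonempty set $\{k:\nu_k\in\mathcal T_j\}$ has a largest element $k_j$. Its contribution to the numerator of (1) is at most
$$2^{k_j+1}2^{-j}a_j\le2^{1+\gamma}c_{k_j}2^{j\alpha}a_j .$$
The $k_j$ are distinct, so Hölder's inequality gives the upper bound.

*Lower bound.* Let $I$ be a finite set of indices of the same parity, with $\mathcal T_j\ne\emptyset$ for $j\in I$. Choose $\tau_j\in\mathcal T_j$ and $y_j>0$ with $\|y\|_{\ell_q(I)}\le1$. Put $z_j=\sum_{i\in I}2^{-|i-j|/2}y_i$. Then $z_j\ge y_j$ and $\|z\|_q\le6$. For $j<j'$ in $I$,
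$$2^{j'\gamma}z_{j'}\ge2^{(j'-j)(\gamma-1/2)}\,2^{j\gamma}z_j\ge2\cdot2^{j\gamma}z_j .$$
Hence the integers $k_j=\lceil\log_2(2^{j\gamma}z_j)\rceil$, $j\in I$, are distinct.

Take $\nu_{k_j}=\tau_j$, and $\nu_k=\infty$ for all other $k$. The denominator in (1) is at most $\|2z\|_q\le12$, and $2^{k_j}\pi(\tau_j)\ge\frac12 2^{j\alpha}y_j$. Therefore
$$\sum_{j\in I}y_j2^{j\alpha}\|U\|_{X,\tau_j}\le24[U]_X .$$
Take suprema over $\tau_j$, $y$ and $I$, and add the two parities. ∎

For an integer $L\ge1$ define the quantile sequence
$$m_j(U,L)=\sup\{U_\nu^*(2^{-j-L}):\pi(\nu)\le2^{-j}\}.$$
A stopping time with $\pi(\nu)\le2^{-j-L}$ contributes zero. Any other $\nu$ in this supremum lies in some $\mathcal T_i$ with $j\le i<j+L$, and
$$U_\nu^*(2^{-j-L})\le U_\nu^*(2^{-L}\pi(\nu))\le\|U\|_{Z,\nu}/\varphi_Z(2^{-L}).$$
By (4) and Lemma 1, for every $Z$,
$$N(m(U,L))\le\frac{48L}{\varphi_Z(2^{-L})}\,[U]_Z . \tag{5}$$

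Say that a sequence $m$ **controls** a family $V$ if
$$V_\nu^*(2^{-j-n})\le m_j+\dots+m_{j+n-1}\qquad\text{whenever }j\ge0,\ \pi(\nu)\le2^{-j},\ n\ge1 .$$

**Lemma 2.** *If $m$ controls $V$ and $X$ is admissible, then $[V]_X\lesssim N(m)$.*

*Proof.* Since $[V]_r\le[V]_1$ for $r<1$, we may assume that $X$ is normed. Let $\nu\in\mathcal T_j$ and $2^{-n}\le t<2^{1-n}$, where $n\ge1$. Then $\pi(\nu)t>2^{-j-n-1}$, so
$$V_\nu^*(\pi(\nu)t)\le m_j+\dots+m_{j+n}=m_j+\sum_{i\ge0}m_{j+i+1}1_{(0,2^{-i})}(t). \tag{6}$$
The triangle inequality in $X$, (4) and Lemma 1 give
$$[V]_X\le2^{3+\alpha}N(m)\sum_{i\ge0}2^{-i\alpha}\varphi_X(2^{-i}). \tag{7}$$
This settles cases (A1) and (A3).

In case (A2), put $\tilde m_j=\sup_{n\ge0}(m_j+\dots+m_{j+n})/(n+1)$. In (6) we have $n+1\le2\log(e/t)$, so
$$a_j^X(V)\le2\|\log(e/t)\|_X\,\tilde m_j .$$
Since $q'>1$, the discrete Hardy–Littlewood maximal theorem gives $\|\tilde m\|_{q'}\lesssim\|m\|_{q'}$. Now apply Lemma 1. ∎

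## 3. Arbitrary filtrations

**Lemma 3.** *Let $(Y_n)_{n\ge0}$ be a real adapted process, let $Y_{-1}=0$, and let $Y_\infty$ be a finite random variable. On $\{\nu<\infty\}$ put*
$$U_\nu=|Y_\infty-Y_{\nu-1}|,\qquad V_\nu=\sup_{\nu\le n<\infty}|Y_n-Y_{\nu-1}| .$$
*Then $2m(U,2)$ controls $V$.*

*Proof.* Write $m=m(U,2)$ and let $\pi(\nu)\le2^{-j}$. Define the stopping time
$$\tau=\inf\{n\ge\nu:|Y_n-Y_{\nu-1}|>2m_j\}.$$
Then $\tau+1$ is a stopping time with $\pi(\tau+1)\le\pi(\nu)\le2^{-j}$. On $\{\tau<\infty\}$ we have $2m_j<U_\nu+U_{\tau+1}$. Hence
$$\pi(\tau)\le P(U_\nu>m_j)+P(U_{\tau+1}>m_j)\le2\cdot2^{-j-2}=2^{-j-1}.$$
Moreover $|Y_n-Y_{\nu-1}|\le2m_j$ for $\nu-1\le n<\tau$, so $V_\nu\le2m_j+V_\tau$.

Repeat this step with $(\tau,j+1)$ in place of $(\nu,j)$. After $n$ steps,
$$V_\nu\le2(m_j+\dots+m_{j+n-1})+V_{\tau'}$$
for a stopping time $\tau'$ with $\pi(\tau')\le2^{-j-n}$. The last term vanishes on $\{\tau'=\infty\}$, which proves the lemma. ∎

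**Lemma 4.** *Let $\mu=m(Of,L)$ and $\pi(\sigma)\le2^{-i}$. Then $\sigma'=\inf\{n>\sigma:|f_n-f_\sigma|>2\mu_i\}$ satisfies $\pi(\sigma')\le2^{1-i-L}$.*

*Proof.* We have $\pi(\sigma')\le2^{-i}$, and $2\mu_i<O_\sigma f+O_{\sigma'}f$ on $\{\sigma'<\infty\}$. Each summand exceeds $\mu_i$ with probability at most $2^{-i-L}$. ∎

### Proof of Theorem A

**Part 1.** Apply Lemma 3 to $Y_n=f_n$, then Lemma 2 and (5). For admissible $X$ and any $Z$,
$$[Gf]_X\le[Mf]_X\lesssim N(m(Gf,2))\lesssim[Gf]_Z. \tag{8}$$
Use this for the pairs of spaces $(X,L_2)$ and $(L_2,X)$.

**Part 2.** Suppose $[\Sigma f]_Z<\infty$. Taking $\nu=0$ shows that $s(f)<\infty$ almost surely. Apply Lemma 3 to the adapted process $Y_n=s_{n+1}(f)^2$, with $Y_\infty=s(f)^2$. Here $U_\nu=V_\nu=(\Sigma_\nu f)^2$. With $m=m(\Sigma f,2)$ and $\pi(\nu)\le2^{-j}$ we get
$$(\Sigma_\nu f)^*(2^{-j-n})\le\sqrt2\,\big(m_j^2+\dots+m_{j+n-1}^2\big)^{1/2}. \tag{9}$$
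So $\sqrt2\,m$ controls $\Sigma f$, and $[\Sigma f]_X\lesssim[\Sigma f]_Z$ by Lemma 2 and (5). As in part 1, $[\Sigma f]_X\approx[\Sigma f]_2$. Finally, $[\Sigma f]_2=[Of]_2$ because $\|s(f-f_\nu)\|_2=\|f-f_\nu\|_2$.

**Part 3.** By Hölder's inequality $[Of]_\rho\le[Of]_r$, so we may assume $[Of]_\rho<\infty$. Put $\mu=m(Of,2)$. By (5), $N(\mu)\lesssim[Of]_\rho$.

Given $\nu\in\mathcal T_j$, put $\nu_j=\nu$ and define $\nu_{i+1}=\nu_i'$ for $i\ge j$ by Lemma 4 with $L=2$. Then $\pi(\nu_i)\le2^{-i}$, so almost surely $\nu_i=\infty$ eventually. On $\{\nu_i<\infty\}$ we have
$$|f_{\nu_{i+1}}-f_{\nu_i}|\le2\mu_i+J_{\nu_i}f,\qquad |f-f_n|\le2\mu_i+O_{\nu_i}f\quad(\nu_i\le n<\nu_{i+1}).$$
Also $J_\nu f\le2\sup_{n\ge\nu}|f-f_n|$. Therefore, for both $(V,U)=(Of,Jf)$ and $(V,U)=(Jf,Of)$,
$$V_\nu\le2\sum_{i\ge j}\big(2\mu_i1_{\{\nu_i<\infty\}}+U_{\nu_i}\big).$$

Put $y_i=\sum_{k\ge0}2^{-k/r}a^{L_r}_{i+k}(U)$. Then $\|U_{\nu_i}\|_r\le2^{-i/r}y_i$, and $N(y)\lesssim[U]_r$ by (4) and Lemma 1. With $\kappa=\min(1,r)$, subadditivity of $\|\cdot\|_r^\kappa$ gives
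$$a_j^{L_r}(V)\lesssim\Big(\sum_{i\ge0}2^{-i\kappa/r}(\mu_{j+i}+y_{j+i})^\kappa\Big)^{1/\kappa}\lesssim\sup_{i\ge0}2^{-i/(2r)}(\mu_{j+i}+y_{j+i}).$$
By (4) and Lemma 1, $[V]_r\lesssim[Of]_\rho+[U]_r$. The two choices of $(V,U)$ give the two required inequalities. ∎

### Proof of Theorem C, parts 1 and 2

The sequence $m=2m(Gf,2)$ controls $Mf$. By (5), $\|m\|_{q'}\le768[Gf]_1\le K$. For $\nu\in\mathcal T_j$, Hölder's inequality gives
$$(M_\nu f)^*(2^{-j-n})\le Kn^{1/q}\qquad(n\ge1).$$
If $q=\infty$, let $n\to\infty$.

If $q<\infty$, the bound also holds for $n=0$. Taking $n=\lfloor(\lambda/K)^q\rfloor$ gives
$$P(M_\nu f>\lambda)\le2^{-j-n}\le4\pi(\nu)2^{-(\lambda/K)^q}.$$
By (6),
$$\frac1n(M_\nu f)^*(2^{-n}\pi(\nu))\le\frac{2}{n+1}(m_j+\dots+m_{j+n}).$$
Hardy's inequality in $\ell_{q'}$, whose constant is $q$, now gives the $W_q$ estimate.

For part 2, (9), Hölder's inequality and (5) give
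$$(\Sigma_\nu f)^*(2^{-j-n})\le K'n^{\max(1/q-1/2,\,0)},$$
and we conclude in the same way. ∎

## 4. The role of regularity

### Proof of Theorem B, part 1

Suppose $[Of]_Z<\infty$ for some $Z$.

*Step 1: $f=0$ outside $\Omega_0$.* There is nothing to prove if $(q,\alpha)=(1,0)$. In the other cases, suppose the claim fails. Then there are $\delta\in(0,1)$ and a set $D\in\mathcal F_0$ of positive measure, disjoint from $\Omega_0$, on which $P(|f|>\delta\mid\mathcal F_0)>\delta$.

The set $D$ contains no atom of $\mathcal F_0$. So for every large $j$ it has an $\mathcal F_0$-measurable subset of measure $2^{-j}$. The stopping time equal to $0$ on this subset and $\infty$ elsewhere shows that $a_j^Z(Of)\ge\delta\varphi_Z(\delta)$. Since $\alpha>0$ or $q'<\infty$, we get $N(a^Z(Of))=\infty$, contradicting Lemma 1.

*Step 2: comparison of quantiles.* Choose an integer $l\ge0$ with $R\le2^l$, and put $\mu=m(Of,l+3)$. Let $\pi(\nu)\le2^{-j}$. Replace $\nu$ by $\max(\nu,1)$ on $\Omega_0$ and by $\infty$ elsewhere. By Step 1 and $f_0=f_{-1}=0$, this does not change $G_\nu f$. Put
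$$\sigma=\inf\{n\ge0:\mathbb E_n1_{\{\nu=n+1\}}\ge1/R\}.$$
Regularity on $\Omega_0$ gives $\sigma\le\nu-1$ on $\{\nu<\infty\}$. Also
$$\pi(\sigma)\le R\sum_nP(\sigma=n,\ \nu=n+1)\le R\,\pi(\nu).$$
Thus $\pi(\sigma)\le2^{-i}$ for $i=\max(j-l,0)$.

By Lemma 4, outside a set of measure at most $2^{-i-l-2}\le2^{-j-2}$ we have $|f_n-f_\sigma|\le2\mu_i$ for all $n\ge\sigma$. Outside that set, $G_\nu f\le4\mu_i$. Hence $m_j(Gf,2)\le4\mu_{\max(j-l,0)}$, and by (5),
$$N(m(Gf,2))\le4(l+1)2^{l\alpha}N(\mu)\lesssim[Of]_Z . \tag{10}$$

*Step 3.* By (8) and (10), $[Of]_X\le2[Mf]_X\lesssim[Of]_Z$ for admissible $X$ and any $Z$. Apply this to the pairs $(X,L_2)$ and $(L_2,X)$. ∎

### Proof of Theorem B, part 2

Let $B\in\mathcal F_n$ with $P(B)>0$, and let $A\subset B$ belong to $\mathcal F_{n+1}$. Suppose that $v=\mathbb E_n1_A$ satisfies $\theta/2\le v\le\theta$ on $B$, where $0<\theta\le1/2$.

Put $f=1_A-v$. Then $O_\nu f=|f|1_{\{\nu\le n\}}$ and
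$$\mathbb E_n|f|^r=v(1-v)^r+(1-v)v^r\approx\theta^{\min(1,r)}1_B .$$
With $e(r)=\min(1,1/r)$, it follows that
$$\|O_\nu f\|_r\approx\theta^{e(r)}P(B\cap\{\nu\le n\})^{1/r}.$$
We claim that if $(q,\alpha)=(1,0)$, or if $B$ is an atom of $\mathcal F_n$, then
$$[Of]_r\approx\theta^{e(r)}P(B)^{-\alpha}. \tag{11}$$

For the lower bound, take $\nu=n$ on $B$ and $\nu=\infty$ elsewhere. For the upper bound use Lemma 1. We always have $a_j^{L_r}(Of)\lesssim\theta^{e(r)}$, which suffices when $(q,\alpha)=(1,0)$. If $B$ is an atom, then $a_j^{L_r}(Of)=0$ when $2^{-j}<P(B)$, and $a_j^{L_r}(Of)\lesssim\theta^{e(r)}(2^jP(B))^{1/r}$ otherwise. Summing a geometric series proves (11).

Formula (11) also holds with $2$ in place of $r$, and $e(r)\ne e(2)$. So in both cases the assumed equivalence of norms forces $\theta\ge\theta_0$, for a fixed $\theta_0\in(0,1/2]$.

Suppose $(q,\alpha)=(1,0)$ and let $A\in\mathcal F_{n+1}$. Apply the above to $B=\{\theta/2\le\mathbb E_n1_A\le\theta\}$ and $A\cap B$. It shows that $B$ is null whenever $\theta<\theta_0$. Thus $P(0<\mathbb E_n1_A<\theta_0)=0$. Since $\mathbb E_n1_A>0$ almost everywhere on $A$, we get $1_A\le\theta_0^{-1}\mathbb E_n1_A$.

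In the other cases, every nonnull $\mathcal F_{n+1}$-measurable subset of an $\mathcal F_n$-atom $B$ has measure at least $\theta_0P(B)$. So $B$ is a finite union of $\mathcal F_{n+1}$-atoms. By induction, $\Omega_0$ is a countable union of $\mathcal F_n$-atoms for every $n$, and the filtration is regular on $\Omega_0$ with $R=1/\theta_0$. ∎

## 5. Sharpness

Let the filtration be standard. Each $\mathcal F_n$ is finite. When an atom splits, it splits into at most $R$ atoms, each of relative measure between $1/R$ and $1-1/R$. Since $\mathcal F$ is infinite, König's lemma gives an infinite branch in the tree of distinct atoms.

Along this branch, pass each time to the first atom with at most half the current measure. We obtain atoms $B_i$ of $\mathcal F_{n_i}$ with $\Omega=B_0\supset B_1\supset\cdots$, whose measures $\beta_i=P(B_i)$ satisfy
$$\eta\le\beta_{i+1}/\beta_i\le\tfrac12,\qquad\eta=\frac1{2R}.$$
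Let $\tau_i=n_i$ on $B_i$ and $\tau_i=\infty$ elsewhere. Then $\tau_i\in\mathcal T_{k_i}$, where the $k_i$ are strictly increasing.

For a bounded nonnegative sequence $(c_i)_{i\ge1}$ put
$$f=\sum_{i\ge1}c_ih^i,\qquad h^i=1_{B_i}-\beta_i .$$

*Upper estimate.* A nonzero difference $d_nh^i$ is supported on one $\mathcal F_{n-1}$-atom, and that atom strictly contains $B_i$. Hence
$$h^i-h^i_\nu=\sum_n1_{\{\nu\le n-1\}}d_nh^i$$
vanishes unless $\pi(\nu)>\beta_i$. Its $L_2$ norm is always at most $\beta_i^{1/2}$. Therefore
$$a_j^{L_2}(Of)\le\sqrt2\sum_{i:\,k_i\ge j}2^{(j-k_i)/2}c_i .$$
By (4) and Lemma 1,
$$[Of]_2\lesssim\|(\beta_i^{-\alpha}c_i)_{i\ge1}\|_{q'} . \tag{12}$$

*Lower estimate.* Lemma 1 also gives
$$[Of]_X\gtrsim\big\|(\beta_j^{-\alpha}\|Of\|_{X,\tau_j})_{j\ge0}\big\|_{q'} . \tag{13}$$
On $B_j$ we have $f-f_{\tau_j}=\sum_{i>j}c_i(1_{B_i}-\beta_i/\beta_j)$. Evaluate this on $B_{j+k}$, which has measure at least $\eta^k\beta_j$. For $k\ge1$ we obtain
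$$(O_{\tau_j}f)^*(\beta_jt)\ge\sum_{i=1}^kc_{j+i}-\sum_{i\ge1}2^{-i}c_{j+i}\qquad(0<t<\eta^k). \tag{14}$$

### Proof of Theorem B, part 3

Only $\alpha=0$ needs attention.

Let $q<\infty$. Take $c_i=1$ for $i\le2n$ and $c_i=0$ otherwise. For $j\le n$ and $k\le n$, the right side of (14) is at least $k-1$. By (12), (13) and the hypothesis,
$$(n+1)^{1/q'}\Big\|\sum_{k=2}^n1_{(0,\eta^k)}\Big\|_X\lesssim(2n)^{1/q'} .$$
The Fatou property gives $\sum_{k\ge2}1_{(0,\eta^k)}\in X$, and hence $\log(e/t)\in X$.

Let $q=\infty$. Take $c_n=1$ and all other $c_i=0$. For $j=n-k$, the right side of (14) is at least $1/2$. So $\sum_{k=1}^n\varphi_X(\eta^k)\lesssim1$ uniformly in $n$. Since $\varphi_X$ is nondecreasing, (A3) follows. ∎

### Proof of Theorem B, part 4

The upper bound follows from Lemma 3, (7) and (10), because
$$\sum_{i\ge0}2^{-i(\alpha+1/r)}\lesssim\min(r,1/\alpha).$$
For the lower bound, the case $(r,\alpha)=(\infty,0)$ follows from part 3. Otherwise let $k=\lfloor\min(r,1/\alpha)\rfloor$. Take $c_i=\beta_i^\alpha$ for $i\le2k$ and $c_i=0$ otherwise.

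For $j\le k$, the right side of (14) is at least $\beta_j^\alpha(\eta k-1)$, since $\eta^{k\alpha}\ge\eta$. Also $\|1_{(0,\eta^k)}\|_r\ge\eta$. So (12) and (13) give
$$[Of]_r/[Of]_2\gtrsim\eta(\eta k-1).$$
This ratio is also at least $1$. Together the two bounds show that it is at least $c(R)\,k$. ∎

### Proof of Theorem C, part 3

Choose an integer $h$ with $2^{-h}\le\eta$, and put $c_i=2u(2^{-4hi})/i$. Then $\|c\|_{q'}\le8h\|u\|_{W_q}$. By (12), $g=\sum_i c_i(1_{B_i}-\beta_i)$ lies in $BMO_{2,q}(0)$.

Let $\eta^{k+1}\le t<\eta^k$ with $k\ge1$. There are at least $k/2$ integers $i$ with $k/2\le i\le k$. For each of them $2^{-4hi}\le\eta^{2k}\le t$, so $c_i\ge2u(t)/k$. By (14) with $j=0$,
$$g^*(t)\ge u(t)-\|c\|_\infty .$$
For $t\ge\eta$ we have $u(t)\le c_1$. Hence $u\le g^*+\|c\|_\infty$ on $(0,1)$. So any r.i. space that contains the rearrangements of all elements of $BMO_{2,q}(0)$ contains $W_q$.

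Finally, let $\tilde q>q$ and choose $1/\tilde q<\xi<1/q$. The function $u=\log^\xi(e/t)$ belongs to $W_q$. A tail bound with exponent $\tilde q$ for the corresponding $g$ would give $g^*\lesssim\log^{1/\tilde q}(e/t)$, a contradiction. ∎

**Remark (Lorentz–Karamata scales).** Replace $\pi(\nu_k)^{1+\alpha}$ in (1) by $\pi(\nu_k)^{1+\alpha}b(\pi(\nu_k))$, where $b>0$ satisfies $b(s)/b(t)\le C_\varepsilon\max(s/t,t/s)^\varepsilon$ for every $\varepsilon>0$.

Lemma 1 then holds, with other constants, for the weight $2^{j\alpha}/b(2^{-j})$ in $N$. In its proof, replace $2^{j\gamma}$ by $2^{j\gamma}/b(2^{-j})$, and replace parity classes by residue classes modulo a large integer. In (4), the factor $2^{-i\alpha}$ becomes $C_\varepsilon2^{i(\varepsilon-\alpha)}$. For $X=L_r$ with $r<\infty$, the proof of Theorem A applies (4) only to geometrically decaying $w_i$. So Theorem A holds on these scales too, for all $0<r<\infty$ and all filtrations.

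## 6. Proof of Theorem D

We use two standard facts. Every fixed dilation is bounded on $E$. By the Aoki–Rolewicz theorem, a series in $E$ whose terms have geometrically decaying quasi-norms converges, with a corresponding bound on its sum.

By (2), the function $t^{-1/2}\le\sum_{k\ge0}2^{(k+1)/2}1_{(0,2^{-k})}(t)$ belongs to $E$. Since $s(f)^*(t)\le t^{-1/2}\|f\|_2$, the space $L_2^0$ embeds continuously in $H^s_E$. Every continuous functional on its closure is therefore given on $L_2^0$ by a unique $g\in L_2^0$. It remains to compare the norm of $f\mapsto\mathbb E(fg)$ with (3).

*Upper bound.* Let $f\in L_2^0$ and $u=s(f)^*$. Put $\nu_0=0$ and
$$\nu_j=\inf\{n\ge0:s_{n+1}(f)>u(2^{-j})\}\qquad(j\ge1).$$
These stopping times increase, and $\pi(\nu_j)\le2^{-j}$. So $f=\sum_j\Delta_j$ in $L_2$, where $\Delta_j=f_{\nu_{j+1}}-f_{\nu_j}$. We have
$$s(\Delta_j)\le u(2^{-j-1})1_{\{\nu_j<\infty\}},\qquad\mathbb E(\Delta_jg)=\mathbb E\big(\Delta_j(g-g_{\nu_j})\big).$$
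The Cauchy–Schwarz inequality gives
$$|\mathbb E(fg)|\le\sum_{j\ge0}2^{-j}\,s(f)^*(2^{-j-1})\,\omega_j(g).$$

*Lower bound.* Let $u\ge0$ be nonincreasing with $\|u\|_E\le1$. For $0\le j\le j_0$ choose stopping times $\tau_j$ with $\pi(\tau_j)\le2^{-j}$. Let $e_j=(g-g_{\tau_j})/\|g-g_{\tau_j}\|_2$, or $e_j=0$ if the denominator vanishes. Put
$$f=\sum_{j\le j_0}2^{-j/2}u(2^{-j-1})\,e_j,\qquad\text{so that}\qquad\mathbb E(fg)=\sum_{j\le j_0}2^{-j/2}u(2^{-j-1})\|g-g_{\tau_j}\|_2 .$$

Let $2^{-n}\le t<2^{1-n}$ with $n\ge1$. The functions $s(e_j)$ with $j\ge n+2$ all vanish outside a set of measure at most $2^{-n-1}$. To the sum of the remaining terms apply Chebyshev's inequality in $L_2$. Since $s$ is sublinear, this gives
$$s(f)^*(t)\le2^{(n+1)/2}\sum_{j\le n+1}2^{-j/2}u(2^{-j-1})\le\sum_{k\ge0}2^{k/2}u(2^{k-3}t),$$
where we substituted $k=n+1-j$. By (2), the $k$-th term has quasi-norm $O(2^{-k\delta})$ in $E$. Hence $\|s(f)^*\|_E\lesssim1$. Taking suprema over the $\tau_j$, $j_0$ and $u$ bounds (3) by a constant times the dual norm.

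*Lorentz spaces.* The space $L_{p,q}$ satisfies (2) when $p<2$. For nonincreasing $u$,
$$\|u\|_{p,q}\approx\|(2^{-j/p}u(2^{-j-1}))_j\|_{\ell_q}.$$
So Hölder's inequality bounds (3) by $C\|(2^{j(1/p-1)}\omega_j(g))_j\|_{q'}$.

Conversely, let $c_j\ge0$ be finitely supported. The function $u=\sum_jc_j1_{(0,2^{-j})}$ satisfies $u(2^{-j-1})=\sum_{i\le j}c_i\ge c_j$. Convolution with $(2^{-i/p})_{i\ge0}$ is bounded on every $\ell_q$, so $\|u\|_{p,q}\lesssim\|(2^{-j/p}c_j)_j\|_q$. Taking the supremum over $c$ gives the reverse bound. ∎

Formula (3) fails at the endpoint $E=L_2$. For an $L_2$-normalized Haar function $g$ on a dyadic interval of length $2^{-n}$, we have $\omega_j(g)=2^{j/2}$ for $j\le n$. Testing with a multiple of $\min(t^{-1/2},2^{(n+1)/2})$ shows that (3) is at least $c\sqrt n$, while the dual norm is $1$.
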